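# An elementary proof of the katabolism formula for Catalan functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blasiak, Morse and Pun proved that the Schur expansion of a Catalan function is a charge-weighted sum over katabolizable tableaux. They also gave a key-positive formula for tame nonsymmetric Catalan functions, and identified these functions with characters of generalized Demazure crystals. We give a short proof of all three statements. The two positive formulas use only classical facts about tableaux and key polynomials. The main step is an induction on sets of integer vectors, checked two colours at a time.

## 1. Introduction

### 1.1. The theorem

Fix $\ell\ge1$. For $1\le i<\ell$ let
$$\pi_if=\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}},$$
where $s_i$ exchanges $x_i$ and $x_{i+1}$. For a word $w=i_1\cdots i_r$ put $\pi_w=\pi_{i_1}\cdots\pi_{i_r}$. We represent permutations by reduced words and write $w_0$ for the longest permutation.

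For $\alpha\in\mathbb Z^\ell$, the *key polynomial* is $\kappa_\alpha=\pi_vx^\lambda$, where $\lambda$ is the decreasing rearrangement of $\alpha$ and $v$ is the shortest permutation with $v\lambda=\alpha$. Rearrangements of $\lambda$ are ordered by the Bruhat order on these $v$. The key polynomials form a basis of the Laurent polynomials. The linear map $\operatorname{poly}$ fixes $\kappa_\alpha$ if $\alpha\in\mathbb Z_{\ge0}^\ell$ and kills it otherwise.

A *root ideal* is a set $\Psi$ of pairs $1\le i<j\le\ell$ that is closed under decreasing $i$ and increasing $j$. Put $n_k=\#\{j\in[k,\ell]:(k,j)\notin\Psi\}$. Then $(k,j)\in\Psi$ exactly when $k+n_k\le j\le\ell$, and
$$n_{k+1}\ge n_k-1.\tag{1.1}$$
For a partition $\mu=(\mu_1\ge\dots\ge\mu_\ell\ge0)$, the *nonsymmetric Catalan function* is
$$H(\Psi;\mu;w)=\pi_w\operatorname{poly}\Big(x^\mu\prod_{(i,j)\in\Psi}(1-qx_i/x_j)^{-1}\Big).$$
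The permutation $w$ is *tame* if $ws_i<w$ for $n_1<i<\ell$. The permutation $w_0$ is always tame and gives the symmetric Catalan function.

A *tabloid* $T$ is a list of weakly increasing rows $T^1,\dots,T^\ell$, possibly empty. Its shape $\operatorname{sh}T$ is the vector of row lengths. Its charge, Knuth class and insertion tableau are those of the word $T^\ell\cdots T^1$. Tableaux are semistandard and are regarded as tabloids. We use three operations.

- $P_i$ replaces rows $i,i+1$ by their insertion tableau.
- $P_{a,\ell}$ replaces rows $a,\dots,\ell$ by their insertion tableau.
- $\operatorname{kat}$ deletes the 1's, moves the first row to the bottom, and subtracts 1 from every letter.

A tableau $U=U_0$ is *$\Psi$-katabolizable* if each $U_k=P_{n_k,\ell}(\operatorname{kat}U_{k-1})$, for $1\le k<\ell$, has all its 1's in row 1.

Now let $\mathbf w=(w_1,\dots,w_p)$ be a list of words, with $w_1=i_1\cdots i_r$. A tabloid $T$ is *$\mathbf w$-katabolizable* if $T'=P_{i_r}\cdots P_{i_1}T$ has all its 1's in row 1 and $\operatorname{kat}T'$ is $(w_2,\dots,w_p)$-katabolizable. For $p=0$ only the empty tabloid qualifies. Such a $T$ is *extreme* if both of the following hold:

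- $\operatorname{sh}T$ is a rearrangement of the shape of its insertion tableau;
- no $\mathbf w$-katabolizable tabloid in its Knuth class has a shape covering $\operatorname{sh}T$ in Bruhat order.

Let $c(a)$ be the word $(\ell-1)(\ell-2)\cdots a$, which is empty for $a=\ell$.

**Theorem** (Blasiak–Morse–Pun [BMP, Theorems 2.8, 2.18 and §7.4]). *Let $\Psi$ be a root ideal, $\mu$ a partition, and $w$ tame. Put $\mathbf w=(w,c(n_1),\dots,c(n_{\ell-1}))$.*

*(a) Summing over the $\Psi$-katabolizable tableaux $U$ of content $\mu$,*
$$H(\Psi;\mu;w_0)=\sum_Uq^{\operatorname{charge}U}s_{\operatorname{sh}U}.$$

*(b) Summing over the extreme $\mathbf w$-katabolizable tabloids $T$ of content $\mu$,*
$$H(\Psi;\mu;w)=\sum_Tq^{\operatorname{charge}T}\kappa_{\operatorname{sh}T}.$$

*(c) For $\ell\ge2$, $H(\Psi;\mu;w)$ is the character of the affine generalized Demazure crystal $\operatorname{AGD}(\mu;\mathbf w)$, in the precise sense of (5.1).*

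### 1.2. Previous work

Part (a) settled conjectures of Shimozono–Weyman [SW] and Chen–Haiman [Ch]. Positive formulas were previously known for the full root ideal [LS1], for dominant sequences of rectangles [ScW, Sh], and for $k$-Schur functions [BMPS].

To my knowledge, [BMP] contains the only previous proof of the formulas in (a) and (b). Recent work such as [Cho] quotes (a) from there. That proof begins with an operator formula, obtained from Fu–Lascoux duality [FL] and a double induction. It then uses:

1. Kashiwara's theory of Demazure crystals [Kas];
2. the combinatorial excellent filtration theorem of Lakshmibai–Littelmann–Magyar [LLM] and Joseph [J], and a restriction theorem deduced from it;
3. the embedding of Naoi [N] and Blasiak [B], which rests on perfect Kirillov–Reshetikhin crystals;
4. the identifications of the affine grading with energy [N] and of energy with charge [NY].

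Kato [Kat] later proved the Chen–Haiman vanishing conjecture, which also implies Schur positivity; see [G] as well for the parabolic case. Kato's construction starts from the operator formula of [BMP] and uses affine Demazure functors. It does not give the tableau formula.

### 1.3. What is new

The theorem is not new; the proof is. We keep the first idea of [BMP], which is to write $H$ as a product of operators and imitate each operator on sets of tabloids. We use none of the results in items 1–4 and no lemma of [BMP].

The difficulty is to show that the resulting sets meet each string in nothing, in its head, or in the whole string. This property is too weak to carry through an induction. We replace it by the existence of a *frame*, a map to integer vectors that has the property built in. Each of the two steps of katabolism changes a frame in a simple way. One adds a coordinate, and the other subtracts a constant from some coordinates. The key expansion is then read off from the coordinates that vanish.

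Section 2 gives a direct proof of the operator formula from the Pieri rule. Section 3 develops frames from scratch, and Section 4 proves (a) and (b). Crystals of quantum groups occur only in Section 5, because statement (c) refers to them.

Several ideas are borrowed. Our integer vectors are tensor products of Kashiwara's elementary crystals, written in the coordinates $\sigma_k$ of Nakashima–Zelevinsky [NZ]. Adding a coordinate imitates the embedding used in [Kas]. Arguing two colours at a time is in the spirit of [K+, St]. Jeu de taquin as a crystal operator is well known [DK], and the auxiliary zeros of Section 4 are the first factor of the ground-state path of [K+].

### 1.4. Classical facts used

We use the Pieri and branching rules for Schur polynomials. We also use that jeu de taquin preserves Knuth classes, and that each class contains exactly one tableau [F].

The $\pi_i$ are idempotent, satisfy the braid relations, and commute with multiplication by $s_i$-invariant functions. We need the following facts on key polynomials [LS3, RS].

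- The $\kappa_\alpha$ with $\alpha\in\mathbb Z^\ell_{\ge0}$ form a basis of the polynomials.
- $\pi_i\kappa_\alpha\in\{\kappa_\alpha,\kappa_{s_i\alpha}\}$, and $\pi_{w_0}x^\lambda=s_\lambda$ for decreasing $\lambda\in\mathbb Z^\ell$.
- If $\alpha$ rearranges $\beta$, the coefficient of $x^\alpha$ in $\kappa_\beta$ is 1 when $\alpha\le\beta$ and 0 otherwise.

As in [BMP], charge is the Knuth-invariant function on words of partition content that vanishes on the empty word and satisfies
$$\operatorname{charge}(va)=\operatorname{charge}(av)+1\quad(a\ne1),\qquad \operatorname{charge}(v^+1^m)=\operatorname{charge}(v).\tag{1.2}$$
Here $a$ is a letter and $v^+$ is $v$ with every letter increased by 1. See [LS2] or [SW, Theorem 24].

## 2. The operator formula

Put $\Phi f=f(x_2,\dots,x_\ell,qx_1)$ and $\Delta_\ell=\prod_{i<j\le\ell}(1-x_i/x_j)$.

**Lemma 2.1.** *The kernel of $\operatorname{poly}$ is*
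$$K_\ell=\{f:\text{every monomial of }\Delta_\ell f\text{ has a negative exponent}\}.$$
*It contains every monomial whose last nonzero exponent is negative.*

*Proof.* Multiplication by $x_i/x_j$ with $i<j$ never increases a tail sum of exponents. So $K_\ell$ contains the stated monomials.

Next we show $\pi_iK_\ell\subseteq K_\ell$. Let $f\in K_\ell$, $t=x_i/x_{i+1}$ and $g=\Delta_\ell f/(1-t)$. Since $\Delta_\ell/(1-t)$ is $s_i$-invariant,
$$\Delta_\ell f=(1-t)g,\qquad \Delta_\ell\pi_if=s_ig-tg.$$
Fix $d\ge0$ and nonnegative exponents for the variables other than $x_i,x_{i+1}$. Let $g_k$ be the corresponding coefficient of $x_i^kx_{i+1}^{d-k}$ in $g$. The first equation gives $g_{-1}=g_0=\dots=g_d$. So the coefficient $g_{d-k}-g_{k-1}$ in the second vanishes for $0\le k\le d$, as required.

Hence $K_\ell$ contains every $\kappa_\alpha$ for which $\alpha$ has a negative entry. It contains no nonzero polynomial, because the lexicographically least monomial of $f$ survives in $\Delta_\ell f$. The lemma follows. ∎

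Let $\Pi_a$ and $\Pi'_a$ be the operators $\pi_v$ for the longest permutations $v$ of $[a,\ell]$ and of $[a,\ell-1]$. An empty interval gives the identity. Since $\Phi\pi_i=\pi_{i+1}\Phi$ for $i\le\ell-2$,
$$\Pi_a=\Pi'_a\pi_{c(a)},\qquad x_1^m\Phi\,\Pi'_a=\Pi_{a+1}\,x_1^m\Phi.\tag{2.1}$$

**Lemma 2.2.** *Let $G$ be a Laurent polynomial in $x_1,\dots,x_{\ell-1}$, let $m\ge0$ and $1\le a\le\ell$, and put $\Omega=\prod_{a<j\le\ell}(1-qx_1/x_j)^{-1}$. Then*
$$\Pi_{a+1}\operatorname{poly}(x_1^m\,\Omega\,\Phi G)=x_1^m\Phi\,\Pi_a\operatorname{poly}G.$$

*Proof.* By Lemma 2.1 in $\ell-1$ variables, $G$ is a polynomial plus an element of $K_{\ell-1}$. For $G\in K_{\ell-1}$ both sides vanish, by Lemma 2.1 and the factorizations
$$\Delta_\ell=\Phi(\Delta_{\ell-1})\prod_{j>1}(1-x_1/x_j)=\Delta_{\ell-1}\prod_{i<\ell}(1-x_i/x_\ell).$$

Let $G$ be a polynomial. The operator $\Pi_{a+1}$ commutes with $\operatorname{poly}$ and with multiplication by $\Omega$. So by (2.1), replacing $G$ by $\Pi'_aG$ changes neither side. We may therefore take $G=M\,s_\lambda(x_a,\dots,x_{\ell-1})$, with $M$ a monomial in $x_1,\dots,x_{a-1}$.

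Put $r=\ell-a$ and $Y=(x_{a+1},\dots,x_\ell)$. The Pieri rule in the inverse variables gives
$$\Omega\,s_\lambda(Y)=\sum_\rho(qx_1)^{|\lambda|-|\rho|}s_\rho(Y),$$
summed over $\rho\in\mathbb Z^r$ with $\lambda_1\ge\rho_1\ge\lambda_2\ge\dots\ge\lambda_r\ge\rho_r$. Multiply by $x_1^m\Phi M$. A term with $\rho_r<0$ is then the image under $\Pi_{a+1}$ of a monomial with negative last exponent, so $\operatorname{poly}$ kills it.

By the branching rule, the other terms sum to $x_1^m(\Phi M)\,s_\lambda(Y,qx_1)$, which $\Pi_{a+1}$ fixes. This equals the right side, because $\Pi_aG=M\,s_\lambda(x_a,\dots,x_\ell)$. ∎

**Proposition 2.3** (the formula of [BMP, Theorem 2.3]). *For tame $w$,*
$$H(\Psi;\mu;w)=\pi_w\,x_1^{\mu_1}\Phi\,\pi_{c(n_1)}\,x_1^{\mu_2}\Phi\cdots\Phi\,\pi_{c(n_{\ell-1})}\,x_1^{\mu_\ell}.$$

*Proof.* Put $G_\ell=r_\ell=x_1^{\mu_\ell}$, and for $k<\ell$ put
$$G_k=x_1^{\mu_k}\prod_{j=n_k+1}^{\ell-k+1}(1-qx_1/x_j)^{-1}\,\Phi G_{k+1},\qquad r_k=x_1^{\mu_k}\Phi\,\pi_{c(n_k)}r_{k+1}.$$
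Then $H=\pi_w\operatorname{poly}G_1$, and $G_k$ involves only $x_1,\dots,x_{\ell-k+1}$. Extending the product in $G_k$ up to $j=\ell$ adds only monomials whose last nonzero exponent is negative.

We claim $\Pi_{n_k+1}\operatorname{poly}G_k=\Pi_{n_k+1}r_k$. This is clear for $k=\ell$. By (1.1), $\Pi_{n_k}=\Pi_{n_k}\Pi_{n_{k+1}+1}$. So Lemma 2.2, descending induction and (2.1) give
$$\Pi_{n_k+1}\operatorname{poly}G_k=x_1^{\mu_k}\Phi\,\Pi_{n_k}\operatorname{poly}G_{k+1}=x_1^{\mu_k}\Phi\,\Pi_{n_k}r_{k+1}=\Pi_{n_k+1}r_k.$$
Tameness gives $\pi_w=\pi_w\Pi_{n_1+1}$, so $H=\pi_wr_1$. ∎

## 3. Frames

Fix a finite set $I$ of *colours*, in which some pairs of distinct colours are declared *adjacent*.

### 3.1. Regular graphs

A *graph* is a set $X$ with partially defined injections $e_i$, for $i\in I$, such that
$$\varepsilon_i(b)=\max\{k:e_i^kb\text{ exists}\}$$
is always finite. Let $f_i$ be the partial inverse of $e_i$. The set $X$ splits into chains under $e_i$, called *$i$-strings*. The *head* of the $i$-string of $b$ is $E_ib=e_i^{\varepsilon_i(b)}b$. For $S\subseteq X$ put
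$$F_iS=\{b:E_ib\in S\},\qquad F_{i_1\cdots i_r}=F_{i_1}\cdots F_{i_r}.$$
Call $S$ *closed* if it is stable under all the $e_i$. In that case $F_iS$ is the union of the $i$-strings that meet $S$.

Call $X$ *regular* if the following hold for each pair of colours $i\ne j$.

**(R1)** There are functions $d_i,d_j:X\to\mathbb Z_{\ge0}$, depending on the pair, such that $e_i$ lowers $d_i$ by 1 and preserves $d_j$, and symmetrically for $e_j$. Moreover,
$$\varepsilon_i+\varepsilon_j=\begin{cases}\max(d_i,d_j)&\text{if $i,j$ are adjacent},\\ d_i+d_j&\text{otherwise}.\end{cases}$$

**(R2)** All maximal sequences of moves $e_i,e_j$ starting at $b$ end at the same element, $\operatorname{top}(b)$.

A closed subset of a regular graph is regular. For a fixed pair, put $Q=(d_i,d_j,\varepsilon_i,\varepsilon_j)$. Note that $\varepsilon_k\le d_k$ for $k\in\{i,j\}$, and that $Q(b)=0$ exactly when $b=\operatorname{top}(b)$. We need three further consequences.

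**(i)** For $k\in\{i,j\}$, the vectors $Q(b)$ and $Q(e_kb)$ determine each other, by a rule independent of $X$. Indeed, three coordinates change in a prescribed way, and the identity in (R1) gives the fourth.

**(ii)** The element $b$ is determined by $Q(b)$ and $\operatorname{top}(b)$. By (i), the same sequence of moves takes two elements with equal $Q$ to their tops, and the moves are injective.

**(iii)** The idempotent maps $E_i$ satisfy the braid relations. If $i,j$ are not adjacent, then $\varepsilon_k=d_k$, so $E_iE_j=\operatorname{top}=E_jE_i$. If they are adjacent, $\varepsilon_i=0$ forces $\varepsilon_j=d_j$. Hence $d_j(E_jE_ib)=0$, and $E_iE_jE_i=\operatorname{top}=E_jE_iE_j$.

### 3.2. Height vectors

A *board* $\Sigma$ is a finite set of coloured *sites*, with a relation $\prec$ that linearly orders the sites of any two colours. The board is *linear* if $\prec$ linearly orders all its sites. An element $h\in\mathbb Z^\Sigma$ assigns a *height* $h_s$ to each site $s$.

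To *fire* a site $s$ of colour $i$:

- subtract 1 from $h_s$;
- subtract 2 from $h_t$ for each $t\succ s$ of colour $i$;
- add 1 to $h_t$ for each $t\succ s$ whose colour is adjacent to $i$.

If some site of colour $i$ has positive height, define $e_ih$ by firing the first highest site of colour $i$. This lowers the maximum height in colour $i$ by exactly 1, and the fired site becomes the last highest one. Thus $\mathbb Z^\Sigma$ is a graph, and
$$\varepsilon_i(h)=\max\big(\{0\}\cup\{h_s:s\text{ has colour }i\}\big).$$
Also, $f_ih$ exists exactly when some site of colour $i$ has height $\ge0$. It then *unfires* the last highest site of colour $i$, that is, it reverses the firing of that site.

**Lemma 3.1.** *The graph $\mathbb Z^\Sigma$ is regular.*

*Proof.* Discard the sites of colours other than $i,j$. If $i,j$ are not adjacent, (R1) holds with $d_k=\varepsilon_k$. Suppose they are adjacent. For a site $t$ of colour $j$, put
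$$m_t=\max\big(\{0\}\cup\{h_r:r\prec t,\ r\text{ of colour }i\}\big),\qquad g_t=h_t+m_t.$$
Let $d_j$ be the maximum of 0 and the numbers $g_t$. Define $d_i$ symmetrically.

Clearly $\max(d_i,d_j)\le\varepsilon_i+\varepsilon_j$, with equality if either $\varepsilon$ is zero. Otherwise, take a highest site of each colour; the later of the two gives equality.

Suppose $e_i$ fires $s$. For $t\succ s$ it raises $h_t$ by 1 and lowers $m_t$ by 1. For $t\prec s$ it changes neither. So it preserves $d_j$.

Suppose $e_j$ fires $s$. Beforehand $g_s\ge1$, and $g_t<g_s$ for all $t\prec s$. The move leaves these $g_t$ unchanged and lowers $g_s$ by 1. For $t\succ s$ it lowers $h_t$ by 2 and raises $m_t$ by 0 or 1. If $g_t>g_s$ beforehand, then $m_t>m_s$, so $m_t$ is attained after $s$ and does rise by 1. Hence $d_j$ drops by exactly 1. This proves (R1).

For (R2), let $\Sigma'$ be an initial segment of the sites. A move either fires a site outside $\Sigma'$ and leaves $h|_{\Sigma'}$ unchanged, or acts as the same move on $h|_{\Sigma'}$. A maximal sequence ends with all heights $\le0$. By (R1) for $\Sigma'$, it therefore fires sites of $\Sigma'$ exactly $(d_i+d_j)(h|_{\Sigma'})$ times. So the number of firings at each site depends only on $h$. Firings are translations, so the endpoint depends only on $h$. ∎

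### 3.3. Framed sets

**Definition.** Let $S$ be a closed subset of a regular graph $X$. A *frame* of $S$ is a map $\theta:S\to\mathbb Z^\Sigma$, with $\Sigma$ a linear board, such that for all $b\in S$ and $i\in I$:

**(F1)** $\varepsilon_i(\theta b)=\varepsilon_i(b)$, and $\theta(e_ib)=e_i(\theta b)$ when this number is positive.

**(F2)** If $f_ib$ and $f_i(\theta b)$ both exist, then $f_ib\in S$.

In the situation of (F2), condition (F1) gives $\theta(f_ib)=f_i(\theta b)$. We call $S$ *framed* if it is closed and has a frame.

A single element with all $\varepsilon_i=0$ is framed by the empty board. A framed set remains framed if some colours are forgotten: delete the sites of those colours.

**Lemma 3.2** (string property). *A framed set meets each $i$-string in nothing, in its head, or in the whole string.*

*Proof.* If $b\in S$ is not a head, then $\theta b$ has a positive site of colour $i$, so $f_i(\theta b)$ exists. By (F2), $S$ contains $f_ib$ if it exists. Since $S$ is closed, the claim follows. ∎

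**Lemma 3.3** (adding a site). *If $S$ is framed, so is $F_iS$.*

*Proof.* Form $\Sigma^+$ by putting a new site $*$ of colour $i$ before all sites of $\Sigma$. In $\mathbb Z^{\Sigma^+}$ let
$$A=\{h:h_*=0\},\qquad A^+=\{h:h_*\ge0\}.$$
The set $A$ is closed, and we identify it with the graph $\mathbb Z^\Sigma$. The set $A^+$ is stable under all $e_k$ and $f_k$. The map $f_i$ is defined everywhere on $A^+$, and $E_iA^+\subseteq A$. Extend $\theta$ to $F_iS$ by
$$\theta^+b=f_i^{\varepsilon_i(b)}\,\theta(E_ib)\in A^+.$$
Stability under $e_i$, and (F1) and (F2) for colour $i$, are immediate.

Fix $j\ne i$, and use $Q$ and $\operatorname{top}$ for the pair $i,j$. For $b\in X$ and $y\in A^+$, write $b\sim y$ if
$$\operatorname{top}(b)\in S,\qquad \theta(\operatorname{top}b)=\operatorname{top}y,\qquad Q(b)=Q(y).$$
By (ii), each $b$ is related to at most one $y$. By (i), whenever $k\in\{i,j\}$ and both $e_kb$ and $e_ky$ exist,
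$$b\sim y\iff e_kb\sim e_ky.\tag{3.1}$$
If $b\in S$ is its own top, then $b\sim\theta b$. So (3.1) gives $b\sim\theta b$ for all $b\in S$, and then $b\sim\theta^+b$ for all $b\in F_iS$.

Conversely, we claim that $b\sim y$ with $y\in A$ implies $b\in S$. Induct on $d_i+d_j$. If it is zero, then $b=\operatorname{top}(b)\in S$. Otherwise $e_kb\sim e_ky\in A$ for some $k\in\{i,j\}$. By induction $e_kb\in S$, so $e_ky=\theta(e_kb)$. Now (F2), applied to $e_kb$, gives $b\in S$.

In general, $b\sim y$ implies $E_ib\sim E_iy\in A$, so $b\in F_iS$. Therefore
$$b\sim y\iff b\in F_iS\text{ and }y=\theta^+b.$$
This equivalence and (3.1) with $k=j$ give stability under $e_j$, and (F1) and (F2) for colour $j$. ∎

**Lemma 3.4** (lowering heights). *Let $S\subseteq X$ be framed, let $X'$ be regular, and let $\lambda_i\ge0$ be integers. Suppose $b\mapsto b'$ is an injection $S\to X'$ such that for all $b\in S$ and $i\in I$:*

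**(T1)** *$\varepsilon_i(b')=\max(0,\varepsilon_i(b)-\lambda_i)$, and $e_i(b')=(e_ib)'$ when this number is positive.*

**(T2)** *If $\varepsilon_i(b)\ge\lambda_i$ and $f_i(b')$ exists, then $f_ib$ exists.*

*Then the image $S'$ is framed.*

*Proof.* Obtain $\theta'(b')$ from $\theta b$ by lowering every site of colour $i$ by $\lambda_i$, for each $i$. By (T1), $S'$ is closed and (F1) holds.

Suppose $f_i(b')$ and $f_i(\theta'b')$ both exist. Then $\theta b$ has a site of colour $i$ and height at least $\lambda_i$. So $f_i(\theta b)$ exists and $\varepsilon_i(b)\ge\lambda_i$. By (T2) and (F2), $f_ib$ exists and lies in $S$. Applying (T1) to $f_ib$ gives $f_i(b')=(f_ib)'\in S'$. ∎

**Lemma 3.5** (reading the zeros). *Let $S$ be framed, and let $u\in S$ have all $\varepsilon_i(u)=0$. Suppose every element of $S$ can be taken to $u$ by moves $e_i$. Then $S=F_v\{u\}$, where $v=i_1\cdots i_r$ lists the colours of the sites $s_1\prec\dots\prec s_r$ at which $\theta u$ is zero.*

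*Proof.* All heights of $\theta u$ are $\le0$. An element of $F_v\{u\}$ has the form $f_{i_1}^{a_1}\cdots f_{i_r}^{a_r}u$. Apply the same operators to $\theta u$.

Inductively, while $f_{i_k}^{a_k}$ is being applied, no site before $s_k$ has been unfired. Those sites therefore have height $\le0$, and $s_k$ has height $\ge0$. So the next $f_{i_k}$ exists and unfires a site $\succeq s_k$. By (F2), $F_v\{u\}\subseteq S$.

Conversely, let $b\in S\setminus\{u\}$. Then $\theta b$ arises from $\theta u$ by a nonempty sequence of moves $f_i$. Let $s$ be the $\prec$-least site unfired. Its height changes only when it is itself unfired, and must be $\ge0$ the first time. Hence $s\in\{s_1,\dots,s_r\}$, and $s$ is the first positive site of $\theta b$.

Let $S_k$ consist of $u$ and those $b$ whose first positive site is among $s_k,\dots,s_r$. Thus $S_1=S$ and $S_{r+1}=\{u\}$. For $b\in S_k$, applying $E_{i_k}$ to $\theta b$ fires no site before $s_k$ and leaves $s_k$ nonpositive. So $E_{i_k}S_k\subseteq S_{k+1}$. Therefore $E_{i_r}\cdots E_{i_1}b=u$ for all $b\in S$, which says $S\subseteq F_v\{u\}$. ∎

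## 4. Tabloids: proof of (a) and (b)

Assume $\ell\ge3$ until §4.5. Take $I=\mathbb Z/\ell\mathbb Z$, with $i$ adjacent to $i\pm1$, and index rows modulo $\ell$. A bracket $[\,\cdot\,]$ around a condition is 1 if the condition holds and 0 otherwise.

### 4.1. Tabloids as height vectors

Let $\nu=(\nu_1\ge\dots\ge\nu_p\ge0)$, with $\nu_1=0$ if $p=0$. Let $\mathcal T(\nu)$ be the set of tabloids of content $\nu$. Let $X(\nu)$ be the set of tabloids having these letters and, in addition, $\nu_1$ letters 0. We embed $\mathcal T(\nu)$ in $X(\nu)$ by putting all the zeros in row $\ell$. Shapes and reading words ignore the zeros.

For $T\in X(\nu)$, let $t_{i,k}$ be the number of letters $k$ in row $i$. For $0\le k\le p+1$ put
$$h_{i,k}(T)=\sum_{a\le k}t_{i+1,a}-\sum_{a<k}t_{i,a}-\nu_1[i=-1].$$
Equivalently,
$$h_{i,0}=t_{i+1,0}-\nu_1[i=-1],\qquad h_{i,k+1}-h_{i,k}=t_{i+1,k+1}-t_{i,k}.\tag{4.1}$$

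Use the board with sites $(i,k)$ of colour $i$, for $0\le k\le p$. Order sites by increasing $k$. For equal $k$, put $(i,k)\prec(i-1,k)$, and break ties between nonadjacent colours arbitrarily. This board is not linear, but it orders the sites of any two colours.

By (4.1), a tabloid is determined by its heights. By the definition of $h_{i,k}$, moving one letter $k$ from row $i+1$ to row $i$ fires the site $(i,k)$. If $(i,k)$ is positive and is the first highest site of its colour, then $t_{i+1,k}>0$ by (4.1), so this move is possible. Thus $X(\nu)$ is a closed set of height vectors, and it is regular by Lemma 3.1.

For $T\in\mathcal T(\nu)$ the definition becomes
$$h_{i,0}=0,\qquad h_{i,k}=\sum_{1\le a\le k}t_{i+1,a}-\sum_{1\le a<k}t_{i,a}-\nu_1[i=0]\quad(k\ge1).\tag{4.2}$$
For such $T$ we have
$$f_iT\text{ exists in }X(\nu)\iff h_{i,p+1}(T)<\varepsilon_i(T).\tag{4.3}$$
To see this, let $(i,k)$ be the last highest site of colour $i$. Its height is $\varepsilon_i(T)$ because $h_{i,0}=0$, and $f_iT$ exists exactly when $t_{i,k}>0$. If $k<p$, then (4.1) gives both $t_{i,k}>0$ and $h_{i,p+1}\le h_{i,p}<\varepsilon_i$. If $k=p$, it gives $t_{i,p}=\varepsilon_i-h_{i,p+1}$.

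### 4.2. The colours $1,\dots,\ell-1$

For $S\subseteq\mathcal T(\nu)$ put $\operatorname{ch}S=\sum_{T\in S}q^{\operatorname{charge}T}x^{\operatorname{sh}T}$.

**Lemma 4.1.** *Let $1\le i<\ell$. The set $\mathcal T(\nu)$ is a union of $i$-strings. On it, $e_i$ preserves Knuth classes and $E_i=P_i$. If $S\subseteq\mathcal T(\nu)$ has the string property for $i$, then $\operatorname{ch}F_iS=\pi_i\operatorname{ch}S$.*

*Proof.* The move $e_i$ moves no zero because $h_{i,0}=0$. The move $f_i$ moves none because row $i$ has none.

Ignoring zeros, write row $i+1$ as $u_1\le u_2\le\cdots$ and row $i$ as $v_1\le v_2\le\cdots$, padding the latter with $\infty$. By (4.2), for $n\ge1$,
$$h_{i,k}\ge n\iff u_c\le k\le v_{c-n+1}\text{ for some }c\ge n.$$
Put $\varepsilon=\varepsilon_i(T)$. The case $n=\varepsilon+1$ shows that row $i$, shifted $\varepsilon$ places to the right, forms a skew tableau with row $i+1$.

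If $\varepsilon>0$, the case $n=\varepsilon$ shows that $e_i$ moves up $u_c$ for the least $c\ge\varepsilon$ with $u_c\le v_{c-\varepsilon+1}$. This is the jeu de taquin slide into the inner corner. So $e_i$ preserves the Knuth class of the two rows. When $\varepsilon=0$ they form a tableau, so $E_i=P_i$.

Suppose a head has $a$ letters in row $i$ and $b$ in row $i+1$. Since $h_{i,p+1}=|T^{i+1}|-|T^i|$, (4.3) shows that these lengths run through $(a,b),(a-1,b+1),\dots,(b,a)$ along its string. Charge is constant on the string. Hence $\pi_i$ takes the monomial of the head to the character of the string, and fixes that character. ∎

### 4.3. Katabolizable tabloids are framed

For $m\ge\nu_1$ define $R_m:\mathcal T(\nu)\to\mathcal T(m,\nu_1,\dots,\nu_p)$ as follows. Add 1 to each letter, move the last row to the top, and insert $m$ letters 1 in that row. This map is inverse to $\operatorname{kat}$ on tabloids whose 1's all lie in row 1.

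Since $E_i=P_i$, the set of $(w_1,\dots,w_p)$-katabolizable tabloids of content $\nu$ is
$$\mathcal K(\nu;\mathbf w)=F_{w_1}R_{\nu_1}F_{w_2}R_{\nu_2}\cdots F_{w_p}R_{\nu_p}\{\varnothing\}.\tag{4.4}$$
The reading word of $R_mT$ is $(T^{\ell-1}\cdots T^1)^+\,1^m\,(T^\ell)^+$. By (1.2), its charge is $\operatorname{charge}T+|T^\ell|$. Hence
$$\operatorname{ch}R_mS=x_1^m\Phi\operatorname{ch}S.\tag{4.5}$$

**Proposition 4.2.** *Let $w_1,\dots,w_p$ be any words in $1,\dots,\ell-1$. Then $\mathcal K=\mathcal K(\nu;\mathbf w)$ is framed, and*
$$\operatorname{ch}\mathcal K=\pi_{w_1}x_1^{\nu_1}\Phi\,\pi_{w_2}x_1^{\nu_2}\Phi\cdots\Phi\,\pi_{w_p}x_1^{\nu_p}.\tag{4.6}$$
*If a Knuth class $C\subseteq\mathcal T(\nu)$ meets $\mathcal K$, then its tableau $U$ lies in $\mathcal K$, and for some word $v$,*
$$\operatorname{ch}(\mathcal K\cap C)=q^{\operatorname{charge}U}\,\pi_v\,x^{\operatorname{sh}U}.\tag{4.7}$$

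*Proof.* Put $\lambda_i=(m-\nu_1)[i=0]\ge0$. By (4.2),
$$h_{i+1,0}(R_mT)=h_{i+1,1}(R_mT)=0,$$
$$h_{i+1,k+1}(R_mT)=h_{i,k}(T)-\lambda_i\qquad(1\le k\le p+1).$$
Rename colour $i+1$ of the target as $i$; this preserves adjacency. The displayed equations give (T1) for $R_m$. If $\varepsilon_i(T)\ge\lambda_i$, then $R_m$ lowers both sides of the inequality in (4.3) by $\lambda_i$, which gives (T2).

So $R_m$ preserves framed sets by Lemma 3.4, and $F_i$ does so by Lemma 3.3. Every set arising in (4.4) is therefore framed. Lemmas 3.2 and 4.1, with (4.5), give (4.6).

Now forget colour 0. The class $C$ is a union of strings, so $\mathcal K\cap C$ is framed. Each $e_i$ moves a letter upwards, so repeated moves take any element of $C$ to a tableau, necessarily $U$. Thus $U\in\mathcal K$, and Lemma 3.5 gives $\mathcal K\cap C=F_v\{U\}$. Since $\{U\}$ is framed, Lemmas 3.3, 3.2 and 4.1 give (4.7). ∎

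### 4.4. The two formulas

*Proof of (b).* By Proposition 2.3 and (4.6), $H(\Psi;\mu;w)=\operatorname{ch}\mathcal K(\mu;\mathbf w)$. By (4.7), each Knuth class $C$ meeting $\mathcal K$ contributes $q^{\operatorname{charge}U}\kappa_\beta$ for some rearrangement $\beta$ of $\operatorname{sh}U$.

For a rearrangement $\alpha$ of $\beta$, the set $\mathcal K\cap C$ therefore has one tabloid of shape $\alpha$ if $\alpha\le\beta$, and none otherwise. So it has exactly one extreme tabloid, and that tabloid has shape $\beta$. ∎

*Proof of (a).* Let $\mathcal K'=\mathcal K(\mu;(\varnothing,c(n_1),\dots,c(n_{\ell-1})))$. Proposition 2.3, Proposition 4.2 and $\pi_{w_0}\pi_v=\pi_{w_0}$ give
$$H(\Psi;\mu;w_0)=\pi_{w_0}\operatorname{ch}\mathcal K'=\sum_{\text{tableaux }U\in\mathcal K'}q^{\operatorname{charge}U}s_{\operatorname{sh}U}.$$
The test for $U\in\mathcal K'$ is the test for $\Psi$-katabolizability with $P_aP_{a+1}\cdots P_{\ell-1}$ in place of $P_{a,\ell}$. We check that the two tests agree.

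Suppose rows $a,\dots,\ell-1$ of $T$ form a tableau, so that $P_a,\dots,P_{\ell-2}$ fix $T$. Then $P_a\cdots P_{\ell-1}T$ is also the image of $T$ under the product of the $P_i$ along a reduced word for the longest permutation of $[a,\ell]$. By (iii), it is fixed by $P_a,\dots,P_{\ell-1}$. Its rows $a,\dots,\ell$ thus form a tableau, so it equals $P_{a,\ell}T$.

The supposition holds for $\operatorname{kat}U$ with $a=n_1$. After a successful $k$-th step, rows $n_k,\dots,\ell$ form a tableau. By (1.1), after the next $\operatorname{kat}$, rows $n_{k+1},\dots,\ell-1$ form a tableau. So the supposition holds at every step. ∎

**Example.** Take $\ell=3$, $\nu=(2,1,1)$ and $\mathbf w=(\varnothing,21,21)$. The construction gives a board of four sites, with colours $0,2,1,0$. For each tableau, the word $v$ lists the nonzero colours whose sites have height zero.

| $U$ | $\theta U$ | $v$ | contribution |
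|---|---|---|---|
| $11/2/3$ | $(0,0,-1,0)$ | $2$ | $\kappa_{211}$ |
| $113/2$ | $(0,0,-1,1)$ | $2$ | $q\kappa_{301}$ |
| $11/23$ | $(0,0,0,0)$ | $21$ | $q\kappa_{202}$ |
| $112/3$ | $(1,0,-2,1)$ | $2$ | $q^2\kappa_{301}$ |
| $1123$ | $(2,0,-4,2)$ | $2$ | $q^3\kappa_{400}$ |

This agrees with [BMP, Figure 1].

### 4.5. The cases $\ell\le2$

For $\ell=1$, both sides of (a) and (b) equal $x_1^{\mu_1}$.

For $\ell=2$, we obtain $e_1$ and Lemma 4.1 by appending an empty third row. Equations (4.4) and (4.5) hold as before, and the Knuth classes are the 1-strings. Since $\mu_1\ge\mu_2$, the sets $R_{\mu_2}\{\varnothing\}$ and $R_{\mu_1}F_{w_2}R_{\mu_2}\{\varnothing\}$ consist of tableaux, that is, of heads. So the string property, (4.6) and (4.7) hold directly for $\nu=\mu$, and §4.4 applies.

## 5. Generalized Demazure crystals: proof of (c)

We follow the conventions of [BMP]. The fundamental weights of $\widehat{\mathfrak{sl}}_\ell$ are normalized so that
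$$\alpha_i=2\Lambda_i-\Lambda_{i-1}-\Lambda_{i+1}+\delta/\ell.$$
Let $u_\Lambda$ be the highest element of the crystal $B(\Lambda)$. Let $\tau$ send $\Lambda_i$ to $\Lambda_{i+1}$ and fix $\delta$. It induces bijections between tensor products of highest weight crystals that turn colour $i$ into colour $i+1$.

Put $\mathcal F_iS=\{f_i^kb:b\in S,\ k\ge0\}$, which equals $F_iS$ when $S$ is stable under $e_i$. Write $\mathbf w=(w_1,\dots,w_\ell)$, put $\mu_{\ell+1}=0$, and define
$$D_{\ell+1}=\{u_0\},\qquad D_k=\mathcal F_{w_k}\big(\tau D_{k+1}\otimes u_{(\mu_k-\mu_{k+1})\Lambda_1}\big),\qquad \operatorname{AGD}(\mu;\mathbf w)=D_1.$$
Define a ring homomorphism $\zeta$ by
$$\zeta(x_i)=e^{\Lambda_i-\Lambda_{i-1}+\frac{\ell+1-2i}{2\ell}\delta},\qquad\zeta(q)=e^{-\delta}.$$
Statement (c) is the identity
$$\sum_{b\in D_1}e^{\operatorname{wt}b}=e^{\mu_1\Lambda_0-N\delta}\,\zeta\big(H(\Psi;\mu;w)\big),\qquad N=\frac{|\mu|(\ell-1)}{2\ell}-\frac1\ell\sum_i(i-1)\mu_i.\tag{5.1}$$

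We use two textbook facts about these crystals [HK].

First, put $\lambda_i=\langle\alpha_i^\vee,\Lambda\rangle$. The tensor product rule says that $e_i(b\otimes u_\Lambda)$ equals $e_ib\otimes u_\Lambda$ if $\varepsilon_i(b)>\lambda_i$, and is undefined otherwise. It also says that $f_i$ acts on the factor $b$ if $\varepsilon_i(b)\ge\lambda_i$. So $b\mapsto b\otimes u_\Lambda$ satisfies (T1) and (T2).

Second, for $\ell\ge3$, each two-coloured component is the crystal of a finite-dimensional irreducible module for $\mathfrak{sl}_2\times\mathfrak{sl}_2$ or $\mathfrak{sl}_3$. In the first case it is a product of two strings, hence regular. In the second case it is a component of a tensor power of the three-element crystal. By the tensor product rule, the $p$-th power is our three-row graph $\mathcal T(1^p)$ with colours 1 and 2: the $k$-th factor from the right records the row of the letter $k$. So all these crystals are regular.

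For $\ell\ge3$, Lemmas 3.3 and 3.4 now show that every set arising in the construction of $D_1$ is framed. Hence each has the string property.

For $\ell=2$, the sets to which $\mathcal F_{w_2}$ and $\mathcal F_{w_1}$ are applied consist of heads of 1-strings. This is because their weights differ from the highest weight by multiples of $\alpha_0$. So the string property holds there too.

As in Lemma 4.1, each $\mathcal F_i$ in the construction therefore acts on characters by
$$\chi\mapsto\frac{\chi-e^{-\alpha_i}s_i\chi}{1-e^{-\alpha_i}}.$$
For $1\le i<\ell$, this operator commutes with multiplication by powers of $e^{\Lambda_0}$ and $e^\delta$, and corresponds to $\pi_i$ under $\zeta$. From the definition of $\zeta$, for $g$ homogeneous of degree $d$ in $x$,
$$\tau\zeta(g)=e^{d\delta/\ell}\zeta(\Phi g),\qquad e^{\Lambda_1}=e^{\Lambda_0-\frac{\ell-1}{2\ell}\delta}\zeta(x_1).$$
Descending induction on $k$ now gives
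$$\sum_{b\in D_k}e^{\operatorname{wt}b}=e^{\mu_k\Lambda_0-N_k\delta}\,\zeta\big(\pi_{w_k}x_1^{\mu_k}\Phi\cdots\Phi\,\pi_{w_\ell}x_1^{\mu_\ell}\big),$$
where $N_{\ell+1}=0$ and
$$N_k=N_{k+1}+\frac{\ell-1}{2\ell}\mu_k-\frac1\ell\sum_{j>k}\mu_j.$$
Since $N_1=N$, Proposition 2.3 gives (5.1). ∎
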